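\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{questx}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Cf}{\operatorname{Cf}}
\newcommand{\con}{\operatorname{con}}

\begin{document}

\title{Regular quotients of the weak order and preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each ideal of the preprojective algebra of a simply laced Weyl group defines a lattice quotient of the weak order with a regular Hasse diagram. Demonet, Iyama, Reading, Reiten and Thomas left open whether all quotients with a regular Hasse diagram arise in this way. We show that they do exactly in types $A_n$ and $D_4$. In type $D_n$ we classify both kinds of quotients: at least $2^{2^{n-2}}$ are regular, and at most $2^{3n^2}$ come from ideals. We also prove that, for every finite Coxeter group, regularity can be tested in rank three.
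\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a finite Weyl group with a connected simply laced Dynkin diagram, and let $\Pi$ be the preprojective algebra of this diagram over an algebraically closed field $\Bbbk$. We regard $W$ as a lattice under the weak order. Mizuno identified it with the lattice of torsion classes of $\Pi$, see \cite{Mi}:
\[(W,\leq)\cong(\tors\Pi,\supseteq).\]
A two-sided ideal $I\subseteq\Pi$ gives a surjective lattice homomorphism $\tors\Pi\to\tors\Pi/I$, and hence a congruence $\Theta_I$ on $W$. Congruences of this form are called \emph{algebraic}. Those giving the Cambrian lattices are the best known examples.

A congruence $\Theta$ is called \emph{Hasse-regular} if the Hasse diagram of $W/\Theta$ is a regular graph. Algebraic congruences are Hasse-regular. The converse was left open by Demonet, Iyama, Reading, Reiten and Thomas in \cite{DIRRT}.

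\begin{questx}\label{qA}
Is every Hasse-regular congruence on $W$ algebraic?
\end{questx}

In type $A$ the answer is positive by \cite{DIRRT}, and the Hasse-regular congruences are also described combinatorially in \cite{HM,BNP}. For the other types, \cite{DIRRT} gives a necessary condition for Hasse-regularity and shows that it is not sufficient. We answer Question~\ref{qA} in all types (see Section~\ref{s:types}).

\begin{thmx}\label{tB}
Every Hasse-regular congruence on $W$ is algebraic if and only if $W$ is of type $A_n$ or $D_4$.
\end{thmx}

The proof needs a test for each of the two properties. The first test involves no algebra and applies to all finite Coxeter groups (see Theorem~\ref{local}).

\begin{thmx}\label{tC}
A congruence on the weak order of a finite Coxeter group is Hasse-regular if and only if its restriction to each coset of each standard parabolic subgroup of rank three is Hasse-regular.
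\end{thmx}

Recall that a \emph{brick} is a module whose only endomorphisms are scalars. A congruence on $W$ is determined by the bricks of $\Pi$ which it contracts. Theorem~\ref{tC} singles out a class of bricks, which we call \emph{straight}, that suffices to determine a Hasse-regular congruence.

The idea of the second test comes from the work of Ko, Mazorchuk and Mr{\dj}en \cite{KMM1,KMM2}. They study a submodule of the dominant Verma module through the socle of the quotient. This leads to its expression, proved there in type $A$, as an intersection of submodules indexed by join-irreducible elements. In type $D$ they find triples of such elements whose socles are three lines in one isotypic component of multiplicity two. We carry this method over to ideals of $\Pi$; no theorem of \cite{KMM1,KMM2} is needed. The annihilator of a straight brick is written as an intersection of ideals whose quotients have simple socle, and we call the labels of these ideals the \emph{patterns} of the brick. In type $D$, the only linear relations between patterns again come from three lines in a plane. The \emph{closure} of a set of patterns is obtained by adding the third line of a triple whenever two are present.

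\begin{thmx}\label{tD}
Let $W$ be of type $D_n$, where $n\geq4$.
\begin{enumerate}[(a)]
\item\label{Da} A congruence is Hasse-regular if and only if it is generated by straight bricks.
\item\label{Db} A Hasse-regular congruence is algebraic if and only if each contracted straight brick has a pattern outside the closure of the set of patterns of the uncontracted straight bricks.
\item\label{Dc} There are at least $2^{2^{n-2}}$ Hasse-regular congruences and at most $2^{3n^2}$ algebraic congruences.
\end{enumerate}
\end{thmx}

The straight bricks and their patterns are listed in Lemmas~\ref{modules} and \ref{patterns}. In type $E$ both tests apply, but we do not compute the corresponding lists.

Section~\ref{s:prelim} recalls the results on fans, shards and bricks that we use. Section~\ref{s:regular} treats Hasse-regularity and Section~\ref{s:socles} treats annihilators. Section~\ref{s:types} goes through the types one at a time and completes the proofs of Theorems~\ref{tB} and \ref{tD}.

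\section{Preliminaries}\label{s:prelim}

\subsection{Congruences and fans}

Let $(W,S)$ be a finite Coxeter system of rank $n$, with real reflection representation $V$ and closed fundamental chamber $C$. Covers in the right weak order correspond to \emph{walls}, that is, to common facets of chambers $wC$ and $wsC$. A congruence \emph{contracts} this wall if it identifies $w$ and $ws$.

\begin{proposition}[{\cite{Re1,Re2}}]\label{fan}
Let $\Theta$ be a congruence on $W$.
\begin{enumerate}[(a)]
\item Each class is an interval $[x,y]$, and the union $K$ of its chambers is a convex cone. These cones are the maximal cones of a complete fan $\mathcal F_\Theta$.
\item Two classes form a cover in $W/\Theta$ if and only if their cones share a facet.
\item The lower facets of $K$ correspond bijectively, by inclusion, to the walls between $x$ and its lower covers. The upper facets correspond likewise to the walls between $y$ and its upper covers.
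\end{enumerate}
\end{proposition}

We call a maximal cone \emph{simplicial} if the normals of its facets are linearly independent.

\begin{lemma}\label{simplicial}
A congruence $\Theta$ is Hasse-regular if and only if all maximal cones of $\mathcal F_\Theta$ are simplicial.
\end{lemma}

\begin{proof}
All maximal cones have the same lineality space $L$. Each has at least $\operatorname{codim}L$ facets, with equality exactly when it is simplicial. The cone of the bottom class has only upper facets, so it is simplicial by Proposition~\ref{fan}.
\end{proof}

For $J\subseteq S$, a coset $xW_J$ is an interval isomorphic to $W_J$, so $\Theta$ restricts to it. The chambers containing a point $\theta\in V$ form such a coset. Every coset arises in this way, and $J\neq S$ if $\theta\neq0$. Near $\theta$, the fan $\mathcal F_\Theta$ agrees with the product of a linear space and the fan of the restricted congruence. Lemma~\ref{simplicial} thus gives the following.

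\begin{corollary}\label{atpoint}
The restriction of $\Theta$ to the coset of $\theta$ is Hasse-regular if and only if, for each maximal cone $K\ni\theta$, the facets of $K$ through $\theta$ have linearly independent normals.
\end{corollary}

\subsection{Shards and forcing}

Now let $W$ be simply laced. We view roots as linear forms on $V$, and write $\theta(\beta)$ for the value of $\beta$ at $\theta$. For a positive root $\beta$, remove from $\beta^\perp$ all hyperplanes $\gamma^\perp$ such that $\gamma$ and $\beta-\gamma$ are positive roots. The closures of the remaining components are the \emph{shards} in $\beta^\perp$. Each wall lies in one shard.

Let $\beta=\gamma+\gamma'$ with $\gamma,\gamma'$ positive roots. Suppose that a point of a shard $\Sigma\subseteq\beta^\perp$ lies on $\gamma^\perp$ and $\gamma'^\perp$, and on no further reflecting hyperplane. The shards in $\gamma^\perp$ and $\gamma'^\perp$ through this point are called \emph{factors} of $\Sigma$. We say that $\Sigma'$ \emph{forces} $\Sigma$ if it is obtained from $\Sigma$ by taking factors zero or more times. This is a partial order, since a factor has a root of smaller height.

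\begin{proposition}[{\cite{Re1,Re3}}]\label{shards}
A congruence contracts either all or none of the walls in a shard. This identifies congruences with the sets of shards which contain, together with each member, all shards forced by it. Joins of congruences correspond to unions.
\end{proposition}

We write $\con(\Sigma)$ for the congruence generated by $\Sigma$. It contracts exactly the shards forced by $\Sigma$.

\subsection{Bricks and algebraic congruences}

A $\Pi$-module is a representation of the doubled Dynkin diagram in which, at each vertex, the sum of the $2$-cycles acts by zero. All modules are finite dimensional. The algebra $\Pi$ is graded by path length, and $\Pi_{ij}^k$ denotes the span of the paths of length $k$ from $i$ to $j$. Dimension vectors are viewed as elements of the root lattice. For a module $B$, put
\[\Sigma(B)=\{\theta\in V\mid \theta(B)=0\text{ and }\theta(N)\leq0\text{ for all submodules }N\subseteq B\}.\]

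\begin{proposition}[{\cite{IRRT,Th,DIRRT}}]\label{bricks}
The map $B\mapsto\Sigma(B)$ is a bijection from isomorphism classes of bricks to shards, and the dimension vector of $B$ is the positive root orthogonal to $\Sigma(B)$. For an ideal $I$, the congruence $\Theta_I$ is Hasse-regular, and it contracts $\Sigma(B)$ if and only if $IB\neq0$.
\end{proposition}

We use this bijection to identify bricks with shards. Note that $\Theta_I\vee\Theta_{I'}=\Theta_{I+I'}$. Transposing all maps and reversing all arrows is a duality on $\Pi$-modules, which sends a shard $\Sigma$ to $-\Sigma$. In particular, the class of algebraic congruences does not depend on the sign convention in $\Sigma(B)$.

\section{Hasse-regularity on weak orders}\label{s:regular}

\subsection{Reduction to rank three}

\begin{theorem}\label{local}
Let $W$ be any finite Coxeter group. A congruence $\Theta$ on $W$ is Hasse-regular if and only if its restrictions to all cosets $xW_J$ with $|J|=3$ are Hasse-regular.
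\end{theorem}

\begin{proof}
The ``only if'' part follows from Lemma~\ref{simplicial} and Corollary~\ref{atpoint}. We prove the converse by induction on $n$. For $n\leq2$ all cones are simplicial, and for $n=3$ there is nothing to prove.

Let $n\geq4$. By induction, the condition in Corollary~\ref{atpoint} holds at each $\theta\neq0$. A nonzero point of the lineality space lies on all facets of all maximal cones. So we may assume that the lineality space is zero.

Suppose that some maximal cone is not simplicial, and choose such a cone $K$ which is minimal in $W/\Theta$. It has at least $n+1$ facets. It has at most $n-1$ upper facets, since otherwise the top element of its class would be the identity and $K=C$. Hence $K$ has two lower facets $F_1$ and $F_2$.

By Proposition~\ref{fan}, $F_1$ and $F_2$ contain two walls of one chamber, so they meet in codimension two. They are also facets of lower maximal cones, which are simplicial. Thus each of them has $n-1$ rays. Let $a_1,\dots,a_{n-2}$ be the rays of $F_1\cap F_2$, and let $b_1$ and $b_2$ be the remaining rays of $F_1$ and $F_2$, respectively.

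For each $k$, the facet of $F_1$ which omits $a_k$ is $F_1\cap H_k$, for a facet $H_k$ of $K$. We claim that $b_2\subseteq H_k$. As $n\geq4$, we can choose $l\neq k$. At most $n-1$ facets of $K$ contain $a_l$, because their normals are independent. These facets are therefore $F_1$, $F_2$ and the $H_m$ with $m\neq l$. The rays $a_l$ and $b_2$ span a two-dimensional face of $K$. It lies in at least $n-2$ facets, all of which contain $a_l$, and it does not lie in $F_1$. So it lies in $H_k$, as claimed.

Consequently, each of the $n$ rays $a_k,b_1,b_2$ lies on all but one of the $n$ facets $H_k,F_1,F_2$, and different rays miss different facets. The inequalities of these facets thus define the simplicial cone spanned by these rays. This cone both contains $K$ and is contained in $K$, a contradiction.
\end{proof}

\subsection{Zigzags and straight shards}

From now on $W$ is simply laced. In type $A$, a shard in the hyperplane $x_p=x_q$ is determined by the \emph{side} of each index $p<c<q$. This index is \emph{above} if $x_c\geq x_p$ on the shard, and \emph{below} otherwise.

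\begin{proposition}[{\cite{DIRRT,HM}}]\label{typeA}
In type $A$, a congruence is algebraic if and only if it is Hasse-regular. This holds if and only if, in each forcing-minimal contracted shard, all indices are on the same side.
\end{proposition}

In type $A_3$, the two shards in $x_1=x_4$ with $2$ and $3$ on opposite sides are called \emph{zigzags}. Equivalently, these are the shards of the highest root on which the two end simple roots have the same sign. A zigzag has a factor in $x_1=x_3$ and a factor in $x_2=x_4$, which we call its \emph{halves}. Every other shard forcing a zigzag forces one of its halves.

In general, suppose that the roots vanishing at $\theta$ form a system of type $A_3$. Near $\theta$, the shards through $\theta$ agree with the shards of this system, taken with the induced positive roots. So it makes sense to say that a shard is a \emph{zigzag at $\theta$}, and to speak of its halves at $\theta$. The halves are factors. We call a shard, or a brick, \emph{straight} if it is not a zigzag at any point.

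\begin{corollary}\label{zigzag}
A congruence is Hasse-regular if and only if, whenever a contracted shard is a zigzag at some point, one of its halves at this point is contracted.
\end{corollary}

\begin{proof}
For $A_3$, this is Proposition~\ref{typeA}. A reducible group of rank three imposes no condition, since a congruence on a product of lattices is a product of congruences. Now apply Theorem~\ref{local}.
\end{proof}

\begin{corollary}\label{generated}
A Hasse-regular congruence is generated by the straight bricks which it contracts. A join of Hasse-regular congruences is Hasse-regular.
\end{corollary}

\begin{proof}
By Corollary~\ref{zigzag}, a forcing-minimal contracted shard is straight. The condition in Corollary~\ref{zigzag} is preserved by unions of sets of shards.
\end{proof}

\section{Socles and algebraic congruences}\label{s:socles}

For a module $M$, let $\Cf(M)\subseteq\Pi^*$ be the span of its matrix coefficients. This is the subbimodule of functionals which vanish on $\Ann M$. A \emph{pattern} is a line $\ell$ in one of the summands $(\Pi^k_{ij})^*$ of $\Pi^*$. It is a pattern \emph{of $M$} if $\ell\subseteq\Cf(M)$. Let $I_\ell$ be the largest ideal on which $\ell$ vanishes.

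The next lemma is our analogue of the intersection formulae in \cite{KMM2}. The ideals $I_\ell$ take the place of the Verma modules indexed by join-irreducible elements.

\begin{lemma}\label{socle}
Let $M,M_1,\dots,M_r$ be graded modules.
\begin{enumerate}[(a)]
\item For each pattern $\ell$, the bimodule $\Pi/I_\ell$ has simple socle.
\item We have $\Ann M=\bigcap_\ell I_\ell$, where $\ell$ runs over the patterns of $M$.
\item\label{span} We have $\Ann M\supseteq\bigcap_s\Ann M_s$ if and only if each pattern of $M$ lies in the span of those patterns of $M_1,\dots,M_r$ which belong to the same summand $(\Pi^k_{ij})^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of $\Pi/I_\ell$ is $\Pi\ell\Pi$. It is generated by one element supported at one pair of vertices, so it has simple top.

The annihilator of a graded module is a graded ideal. Hence $\Cf(M)$ is the sum of its intersections with the $(\Pi^k_{ij})^*$, and $\Cf(M)=\sum_\ell\Pi\ell\Pi$. Taking orthogonal complements gives the second claim. The inclusion in the third claim is equivalent to $\Cf(M)\subseteq\sum_s\Cf(M_s)$, which can be checked in each summand.
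\end{proof}

\begin{proposition}\label{algtest}
Let $\Theta$ be Hasse-regular, and let $I$ be the intersection of the annihilators of the uncontracted straight bricks. Then $\Theta$ is algebraic if and only if $IB\neq0$, for each contracted straight brick $B$.
\end{proposition}

\begin{proof}
If $\Theta=\Theta_{I'}$, then $I'\subseteq I$, and $I'B\neq0$ for each contracted $B$. Conversely, the condition says that $\Theta$ and $\Theta_I$ contract the same straight bricks. Both are Hasse-regular, so they coincide by Corollary~\ref{generated}.
\end{proof}

\section{Straight bricks and algebraic congruences}\label{s:types}

\subsection{Type $A$}

Here the answer to Question~\ref{qA} is positive by Proposition~\ref{typeA}.

\subsection{Type $D$}

Let $W$ be of type $D_n$, where $n\geq4$. Descriptions of all shards and all bricks in this type are given in \cite{Pe} and \cite{As}. We derive directly the part that we need.

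An \emph{index} is an integer $c$ with $1\leq|c|\leq n$. On $V=\mathbb R^n$ we use the coordinates $x_c=\theta(e_c)$, where $e_{-c}=-e_c$. The vertices of the Dynkin diagram are $-1,1,2,\dots,n-1$, with simple roots
\[\alpha_{\pm1}=e_2-e_{\pm1},\qquad \alpha_i=e_{i+1}-e_i\quad(2\leq i\leq n-1).\]
For $c\geq3$, the edge between the vertices $c-1$ and $c$ is called the \emph{edge $c$}. We denote by $\pi_{ij}$ the shortest path from $i$ to $j$, and by $d(i,j)$ its length.

\subsubsection{Straight shards in type $D$}

The positive roots are $e_q-e_p$, where $p<q$ and $p\neq-q$. A shard of this root is said to have \emph{ends} $(p,q)$, and on it we write $t=x_p=x_q$. The ends may equally be taken to be $(-q,-p)$.

The \emph{interior indices} are those $p<c<q$ with $c\neq-p,-q$. They correspond to the decompositions of $e_q-e_p$ into two positive roots. So the shard is determined by the side of each interior index: above if $x_c\geq t$, and below if $x_c\leq t$.

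To \emph{cut at $c$} is to choose a point of the shard with $x_c=t$ which lies on only three reflecting hyperplanes. This gives factors with ends $(p,c)$ and $(c,q)$, and all factors arise in this way. By continuity, a shard and its factor agree on the sides of their common interior indices. One can always cut at $c$ if $-c$ is not interior.

A shard is \emph{thin} if its ends can be chosen with $p\geq-1$. A thin shard can be cut at every interior index. Hence it is forced by each of its \emph{subarcs}, that is, by each shard obtained by moving its ends inwards to interior indices and keeping the sides.

Any other shard has ends $(-a,b)$ with $2\leq a<b$. For $1\leq c<a$, there are two possibilities.
\begin{itemize}
\item The indices $\pm c$ are on the same side. Then $|x_c|\leq|t|$, the sign of $t$ is constant on the shard, and we call $c$ \emph{inner}.
\item They are on opposite sides. Then $|x_c|\geq|t|$, the sign of $x_c$ is constant, and we call $c$ \emph{outer}.
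\end{itemize}
If there is no inner index, then $t$ takes both signs. One can cut at both $c$ and $-c$, unless $c$ is outer and there is an inner index. In that case one can cut at the one whose coordinate has the sign of $t$.

\begin{lemma}\label{straight}
The straight shards are the following:
\begin{enumerate}[(i)]
\item\label{sT} the thin shards with all interior indices on one side;
\item\label{sX} for distinct $2\leq i,j\leq n-1$, the shard with ends $(-i-1,j+1)$ and all interior indices above;
\item\label{sZ} for $1\leq m\leq n-2$ and $\epsilon\in\{\pm1\}^m$, the shard with ends $(-m-1,m+2)$ given by $\epsilon_cx_c\geq|t|$, where $1\leq c\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots vanishing at a point form a system of type $A_3$ in two ways: four coordinates have the same nonzero absolute value, or three coordinates vanish. Accordingly, a shard can be a zigzag in two ways.
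\begin{enumerate}
\item[(Z1)] We have $x_c=x_{c'}=t\neq0$ at the point, where $c<c'$ are interior indices on opposite sides. The halves have ends $(p,c')$ and $(c,q)$.
\item[(Z2)] The ends are $(-a,b)$, and $x_c=t=0$ at the point, for an inner index $c$. The halves have ends $(c,b)$ and $(-c,b)$.
\end{enumerate}
In (Z2), the end simple roots are $e_a\pm e_c$, and they have the same sign exactly when $c$ is inner. All inner coordinates vanish where $t=0$. So (Z2) occurs if and only if there is exactly one inner index.

For a thin shard, (Z1) occurs for any two indices on opposite sides. This gives \eqref{sT}.

Let the ends be $(-a,b)$ with $2\leq a<b$, and suppose that there is no inner index. If $b>a+1$, then (Z1) occurs for $a+1$ and one of $\pm1$. Let $b=a+1$. An interior index with $x_c=t\neq0$ at some point is above if $t>0$ there, and below if $t<0$. So (Z1) does not occur. This gives \eqref{sZ}.

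Finally, suppose that there is an inner index $c$. Replacing the shard by its negative, we may assume that $t\leq0$, so that $c$ is above. If some interior index is below, then (Z1) occurs for this index and $c$. Otherwise all of $1,\dots,a-1$ are inner, and the shard is straight exactly when $a\geq3$. These shards and their negatives are those in \eqref{sX}.
\end{proof}

\subsubsection{Straight bricks in type $D$}

We define three families of modules. Arrows which are not mentioned act by zero.

For any vertices $i,j$, let $T(i,j)$ be the uniserial module along $\pi_{ij}$, with top at $i$ and socle at $j$.

For $i,j\geq2$, let $X(i,j)$ have basis $u_i,\dots,u_2,v_1,v_{-1},w_2,\dots,w_j$, where the subscript is the vertex. The arrows act by
\[u_c\mapsto u_{c-1},\qquad u_2\mapsto v_{\pm1},\qquad v_{\pm1}\mapsto\pm w_2,\qquad w_c\mapsto w_{c+1}.\]

Let $\epsilon\in\{\pm1\}^m$. For $m=1$, put $Z(\epsilon)=T(-\epsilon_1,\epsilon_1)$. For $2\leq m\leq n-2$, put
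\[a=m+1,\qquad\eta=\epsilon_1\epsilon_2,\qquad R=\Bbbk[z]/(z^2).\]
The module $Z(\epsilon)$ has $R$ at the vertices $2,\dots,a-1$, and $\Bbbk$ at the vertices $1$, $-1$ and $a$. The arrows act as follows.
\begin{itemize}
\item On the edge $c$, for $3\leq c\leq a-1$, they act by $1$ and by $(-1)^cz$. The identity goes from $c-1$ to $c$ if $\epsilon_c=1$, and from $c$ to $c-1$ otherwise. We say that the edge \emph{points} in the direction of the identity.
\item The arrows $2\to\eta$ and $a-1\to a$ act by the projection $R\to\Bbbk$. The reverse arrows send $1$ to $z$ and to $(-1)^az$, respectively.
\item If $\epsilon_2=1$, the arrow $-\eta\to2$ sends $1$ to $1$. If $\epsilon_2=-1$, the arrow $2\to-\eta$ takes the coefficient of $z$. This edge points in the direction of its nonzero arrow.
\end{itemize}
The preprojective relations are immediate, and all these modules are graded, with $\deg z=2$. Duality sends $T(i,j)$, $X(i,j)$ and $Z(\epsilon)$ to $T(j,i)$, $X(j,i)$ and $Z(-\epsilon)$.

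\begin{lemma}\label{modules}
The straight bricks are the $T(i,j)$, the $X(i,j)$ with $i\neq j$, and the $Z(\epsilon)$. The shards of $X(i,j)$ and $Z(\epsilon)$ are those in Lemma~\ref{straight}\eqref{sX} and \eqref{sZ}. The remaining $T(i,j)$ give the shards in \eqref{sT}.
\end{lemma}

\begin{proof}
Clearly, $T(i,j)$ is a brick. For $i>j$, the module $X(i,j)$ is generated by its one-dimensional space at $i$, so it is a brick. The case $i<j$ is dual.

Let $m\geq2$. At the vertex $2$, an endomorphism of $Z(\epsilon)$ commutes with $z$, so it is multiplication by some $\lambda+\mu z$. The edge at $-\eta$ gives $\mu=0$. The other arrows then show that the endomorphism is the scalar $\lambda$.

By Proposition~\ref{bricks}, it remains to obtain the defining inequalities of each shard from submodules. For $|i|<j$, the submodules of $T(i,j)$ show that all interior indices of $(i,j+1)$ are above. The module $T(j,i)$ is dual, and the simple modules give the shards without interior indices. The top and socle of $T(-\epsilon_1,\epsilon_1)$ give $\epsilon_1x_1\geq|x_2|$. The module $X(i,j)$ has a submodule of dimension vector $e_{j+1}-e_c$, for each index $-i\leq c\leq j$, which gives $x_c\geq t$.

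Consider $Z(\epsilon)$ with $m\geq2$, and let $\epsilon_c=1$ for some $c\geq2$. The copies of $zR$ at $c,\dots,a-1$ form a submodule, and adding the space at $a$ gives another. Their dimension vectors are $e_a-e_c$ and $e_{a+1}-e_c$, so $x_c\geq|t|$. If $c=2$, we may also add the space at $\eta=\epsilon_1$ to both, and obtain $\epsilon_1x_1\geq|t|$. The other inequalities follow by duality.
\end{proof}

\subsubsection{Hasse-regular congruences in type $D$}

\begin{proposition}\label{XZ}
Let $B$ be $X(i,j)$ with $i\neq j$, or $Z(\epsilon)$. The shards forced by $B$ are those whose ends $(p,q)$ can be chosen so that
\begin{align*}
&p<-i,\ \ q>j,\ \ \text{and }x_c\geq t\text{ for all indices }-i\leq c\leq j,&&\text{if }B=X(i,j);\\
&p<-m,\ \ q>m,\ \ \text{and }\epsilon_cx_c\geq|t|\text{ for }1\leq c\leq m,&&\text{if }B=Z(\epsilon).
\end{align*}
Moreover, $\con(B)$ is Hasse-regular.
\end{proposition}

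\begin{proof}
Denote this set of shards by $\mathcal U$, and put $A=[-i,j]$ or $A=[-m,m]$, respectively. The inequalities amount to prescribing the sides of the interior indices in $A$. Indeed, in the first case those for $c=\pm1$ give $t\leq0$, which implies those for $c=-p$ and $c=-q$.

Let $\Sigma'$ be a factor of $\Sigma$ whose ends enclose $A$, and choose the ends of $\Sigma$ to extend those of $\Sigma'$. At the cutting point, $x_c\neq t$ for all $c\in A$. Therefore
\begin{equation}\label{inherit}
\text{the inequalities hold on $\Sigma'$ if and only if they hold on $\Sigma$.}
\end{equation}
In particular, $\mathcal U$ is closed under forcing.

Next we show that $B$ forces each $\Sigma\in\mathcal U$. Let $B=X(i,j)$, where we may assume that $i<j$ by duality. If $p<-i-1$, we can cut at $-i-1$, because $t\leq0$ and $i+1$ is above. This gives a factor with ends $(-i-1,q)$. If $q>j+1$, we then cut at $j+1$. By \eqref{inherit}, the result is $B$.

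Let $B=Z(\epsilon)$, and let $\Sigma$ have ends $(-a',b')$ with $m<a'<b'$. If $a'>m+1$, cut at one of $\pm(m+1)$. One of the factors has ends of the form $(-m-1,b'')$. If $b''>m+2$, cut at $m+2$. Again the result is $B$.

Finally, we check the condition in Corollary~\ref{zigzag}. Let $\Sigma\in\mathcal U$ be a zigzag as in (Z1). The indices $c,c'$ cannot both lie in $A$. For $X(i,j)$, they would both be above. For $Z(\epsilon)$, the side of both would be given by the sign of $t$ at the point. Thus $c<\min A$ or $c'>\max A$. So the ends of one half enclose $A$, and this half is in $\mathcal U$ by \eqref{inherit}.

The case (Z2) does not occur for $X(i,j)$, since both $1$ and $2$ are inner. For $Z(\epsilon)$, the inner index satisfies $c>m$, so the half with ends $(-c,b)$ is in $\mathcal U$.
\end{proof}

\begin{proposition}\label{T}
We have $\con(T(i,j))=\Theta_I$, where $I$ is generated by $\pi_{ij}$.
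\end{proposition}

\begin{proof}
The congruence $\Theta_I$ contracts $T(i,j)$. By Corollary~\ref{generated}, it is generated by the straight bricks $B$ with $\pi_{ij}B\neq0$. We must show that $T(i,j)$ forces each such $B$.

If $\{i,j\}=\{1,-1\}$, inspection of the modules gives $B=Z(\epsilon)$ with $\epsilon_1=j$, and Proposition~\ref{XZ} applies. By duality, we may now assume that $i=j$ or $|i|<j$. If $B$ is thin, then $T(i,j)$ is a subarc of $B$. If $B=X(k,l)$, then cutting at $\pm1$ gives the factors $T(k,\pm1)$ and $T(\pm1,l)$, and $T(i,j)$ is a subarc of one of them.

Let $B=Z(\epsilon)$ and $a=m+1$. Define thin shards $N_1,\dots,N_a$ as follows.
\begin{itemize}
\item $N_1$ has ends $(\epsilon_1,a)$.
\item For $2\leq c<a$, $N_c$ has ends $(-\epsilon_1,a)$, and $c$ is above.
\item $N_a$ has ends $(-\epsilon_1,a+1)$, and $a$ is above.
\end{itemize}
In each of them, any other interior index $c'$ is above exactly when $\epsilon_{c'}=1$.

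Cutting $B$ at $-\epsilon_1$, where necessarily $t<0$, gives $N_1$ and $N_a$. For $2\leq c<a$, cutting $B$ at $c$ gives a factor with ends $(-c,a)$ and no inner index. Cutting this factor at $-\epsilon_1$ gives $N_c$. So all $N_c$ force $B$, and it suffices to show that $T(i,j)$ is a subarc of one of them. This is clear if $i=j$ or $m=1$.

Let $|i|<j$ and $m\geq2$. Since $z^2=0$, the path $\pi_{ij}$ acts nontrivially on $B$ exactly when $j\leq a$ and the following two conditions hold:
\begin{itemize}
\item if $i=-\eta$, then $\epsilon_2=1$;
\item at most one of these events occurs, counted with multiplicity: the path starts at $\eta$; it crosses an edge $3\leq c\leq a-1$ with $\epsilon_c=-1$; it ends at $a$.
\end{itemize}
If $i=\eta$, then $T(i,j)$ is a subarc of $N_1$ when $\epsilon_2=1$, and of $N_2$ when $\epsilon_2=-1$. Otherwise $i\geq2$, or $i=-\epsilon_1$ and $\epsilon_2=1$. Then $T(i,j)$ is a subarc of $N_c$ if the path crosses an edge $c$ with $\epsilon_c=-1$, and of $N_a$ if it does not.
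\end{proof}

\begin{proof}[Proof of Theorem~\ref{tD}\eqref{Da}]
By Propositions~\ref{XZ} and \ref{T}, each straight brick generates a Hasse-regular congruence. Both implications now follow from Corollary~\ref{generated}.
\end{proof}

\subsubsection{Algebraic congruences in type $D$}

We first name the patterns which will occur.

The space $\Pi_{ij}^{d(i,j)}$ is spanned by $\pi_{ij}$. Its dual is a pattern, denoted $\mathsf t(i,j)$. For $i,j\geq2$, let $\mathsf x(i,j)$ be the line spanned by the coefficient from $u_i$ to $w_j$ in $X(i,j)$. It has degree $i+j-2$.

A path of length $d(i,j)+2$ from $i$ to $j$ is obtained by inserting one $2$-cycle into $\pi_{ij}$. The preprojective relations move this cycle along the path. Assume that at least one of $i,j$ is at least $2$.
\begin{itemize}
\item If $\min(i,j)\neq2$, these paths span a space of dimension at most one. When it is nonzero, we denote its dual by $\mathsf r(i,j)$.
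\item If $\min(i,j)=2$, the space is spanned by the two paths $y_1$ and $y_{-1}$ in which the cycle is $2\to\pm1\to2$. For $\eta=\pm1$, we write $\mathsf r^\eta(i,j)$ for the line of a functional which is nonzero on $y_\eta$ and zero on $y_{-\eta}$, when there is one.
\end{itemize}

\begin{lemma}\label{patterns}
The patterns of a straight brick $B$ are the $\mathsf t(i,j)$ with $\pi_{ij}B\neq0$, together with the following.
\begin{enumerate}[(a)]
\item For $B=X(k,l)$, the $\mathsf x(i,j)$ with $2\leq i\leq k$ and $2\leq j\leq l$.
\item For $B=Z(\epsilon)$ with $m\geq2$, one pattern for each pair $i,j\in\{-\eta,2,\dots,a-1\}$, other than $(-\eta,-\eta)$, such that all edges of $\pi_{ij}$ point from $i$ towards $j$. This pattern is $\mathsf r^\eta(i,j)$ if $\min(i,j)=2$, and $\mathsf r(i,j)$ otherwise.
\end{enumerate}
Each summand $(\Pi_{ij}^k)^*$ contains at most one pattern of straight bricks, except when $\min(i,j)=2$ and $k=d(i,j)+2$. There the possible patterns are
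\begin{equation}\label{triple}
\mathsf x(i,j),\qquad\mathsf r^{1}(i,j),\qquad\mathsf r^{-1}(i,j),
\end{equation}
and any two of them span the summand.
\end{lemma}

\begin{proof}
For $T(k,l)$ and $X(k,l)$, read off the coefficients in the given bases.

Consider $Z(\epsilon)$. Define $h$ on the vertices $-\eta,2,\dots,a-1$ by $h(2)=0$ and by letting $h$ increase by one in the direction in which each edge points. The basis vectors have the following degrees:
\begin{itemize}
\item $h(c)$ and $h(c)+2$ at a vertex $2\leq c\leq a-1$;
\item $1$ at $\eta$, and $h(a-1)+1$ at $a$;
\item $h(-\eta)$ or $h(-\eta)+2$ at $-\eta$, according as $\epsilon_2=1$ or $\epsilon_2=-1$.
\end{itemize}
Hence a path from $i$ to $j$ which acts nontrivially has length $d(i,j)$ or $d(i,j)+2$, and the latter is possible only for the listed pairs. For these pairs, inserting a cycle which acts by $\pm z$ gives a nonzero map. If $\min(i,j)=2$, then $y_\eta$ acts nontrivially and $y_{-\eta}$ acts by zero.

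The pattern $\mathsf x(i,j)$ has degree $d(i,j)+2\min(i,j)-2$. So it shares a summand with another pattern only if $\min(i,j)=2$. In that case, the lines \eqref{triple} take the values $(1,-1)$, $(1,0)$ and $(0,1)$ on $(y_1,y_{-1})$, up to scalars. They are distinct in every characteristic.
\end{proof}

The \emph{closure} of a set of patterns of straight bricks is obtained by adding the third member of each triple \eqref{triple} of which the set contains two members.

\begin{proof}[Proof of Theorem~\ref{tD}\eqref{Db} and \eqref{Dc}]
Let $\Theta$ be Hasse-regular, and let $I$ be as in Proposition~\ref{algtest}. Let $P$ be the closure of the set of patterns of the uncontracted straight bricks. By Lemmas~\ref{socle}\eqref{span} and \ref{patterns}, a straight brick is annihilated by $I$ if and only if all its patterns are in $P$. So \eqref{Db} follows from Proposition~\ref{algtest}.

It also follows that an algebraic congruence is determined by $P$. Counting in turn the patterns $\mathsf t$, the patterns $\mathsf x$, the patterns $\mathsf r$ and $\mathsf r^\eta$ with $i,j\geq2$, and the remaining ones, we find at most
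\[n^2+(n-2)^2+\big((n-3)^2+2n-7\big)+4(n-3)<3n^2\]
patterns. This gives the upper bound in \eqref{Dc}.

By Proposition~\ref{XZ}, each of the $2^{n-2}$ bricks $Z(\epsilon)$ with $m=n-2$ forces only itself. By \eqref{Da}, any set of them is the set of contracted bricks of a Hasse-regular congruence. This gives the lower bound.
\end{proof}

\subsection{Type $D_4$}

\begin{proposition}\label{D4}
In type $D_4$, every Hasse-regular congruence is algebraic.
\end{proposition}

\begin{proof}
Joins of algebraic congruences are algebraic. By Corollary~\ref{generated}, it therefore suffices to show that $\con(B)$ is algebraic, for each straight $B$. For $B=T(i,j)$, this is Proposition~\ref{T}.

The other straight bricks are $X(2,3)$, $X(3,2)$ and the four $Z(\epsilon)$ with $m=2$. By Lemma~\ref{patterns}, each has exactly one pattern of degree three. These patterns are $\mathsf x(2,3)$, $\mathsf x(3,2)$, $\mathsf r(\pm1,2)$ and $\mathsf r(2,\pm1)$. They lie in six different summands $(\Pi_{ij}^3)^*$, and no $T(i,j)$ has a pattern of degree three. So, for each of these six bricks $B$, the ideal $I$ generated by the corresponding $\Pi_{ij}^3$ acts nontrivially on $B$ and on no other straight brick. By Corollary~\ref{generated}, we have $\Theta_I=\con(B)$.
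\end{proof}

\subsection{Types $D_n$, for $n\geq5$, and $E$}

\begin{example}\label{D5}
Let $W$ be of type $D_5$ and $B=Z(-1,-1,1)$. Its shard is
\[x_4=-x_5,\qquad -x_1,\,-x_2,\,x_3\ \geq\ |x_4|,\]
and it consists of $12$ walls. By Proposition~\ref{XZ}, the congruence $\con(B)$ contracts only $B$ and is Hasse-regular. The quotient has $1908$ elements, each of degree $5$.

The socle of $B$ is the sum of the space at the vertex $-1$ and the copy of $zR$ at the vertex $3$. We consider one quotient of $B$ for each summand.
\begin{itemize}
\item Factoring out the space at $-1$ gives the submodule of $Z(1,1,1)$ obtained by deleting the vertex $-1$.
\item Factoring out $zR$ at $3$ together with the space at $4$ gives $Z(-1,-1)$.
\end{itemize}
The two kernels intersect trivially, so there is an embedding
\begin{equation}\label{embedding}
B\hookrightarrow Z(1,1,1)\oplus Z(-1,-1).
\end{equation}
An ideal which annihilates all uncontracted bricks thus annihilates $B$. Hence $\con(B)$ is not algebraic.

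In the language of Section~\ref{s:socles}, the two quotients have simple top and simple socle, and $\Ann B=I_{\mathsf r^{1}(2,3)}\cap I_{\mathsf r(2,-1)}$. Each of these two patterns is also a pattern of an uncontracted brick.
\end{example}

\begin{proof}[Proof of Theorem~\ref{tB}]
Types $A_n$ and $D_4$ are covered by Propositions~\ref{typeA} and \ref{D4}. In every other type, there is a subset $J\subseteq S$ of type $D_5$. The bricks supported on $J$ are the bricks for $W_J$, and their shards are the preimages of the shards of $W_J$ under the restriction map to the reflection representation of $W_J$. Their factors are again supported on $J$.

Contract all bricks which are not supported on $J$, and also the brick $B$ from Example~\ref{D5}. This set is closed under forcing, so it defines a congruence $\Theta$. The fan $\mathcal F_\Theta$ is the preimage of the fan in Example~\ref{D5}. Hence $\Theta$ is Hasse-regular by Lemma~\ref{simplicial}. It contracts $B$ and neither of the two bricks on the right of \eqref{embedding}, so it is not algebraic.
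\end{proof}

\end{document}
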